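\documentclass{amsart}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\pb}{\bar{\mathfrak p}}

\title{Values of zeta functions of modular arithmetic surfaces at $s=1$: the prime of bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For $p=3,5,7$ we prove the $p$-part of Lichtenbaum's conjecture on the special value at $s=1$ of the zeta function of a regular model of $X_0(p^n)$, for all $n$ and over all layers of an anticyclotomic $\Z_p$-extension. We prove the corresponding Birch--Swinnerton-Dyer formula for $p=2$ as well.
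\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $F$ be a number field. An \emph{arithmetic surface} over $\OO_F$ is a regular, flat, projective $\OO_F$-scheme $X$ whose generic fibre is a smooth, geometrically connected curve. Lichtenbaum \cite{L} attaches to $X$ an Euler characteristic $\chi(X,1)$. It is built from $\mathrm{Br}(X)$, from $\mathrm{Pic}(X)$ with its Arakelov pairing, and from the periods of $H^*(X,\OO_X)$. He conjectures that $\mathrm{Br}(X)$ is finite and that the leading coefficient of the zeta function of $X$ at $s=1$ satisfies
\begin{equation}\label{conj}
\zeta^*(X,1)=\pm\chi(X,1)\qquad\text{up to a power of two.}
\end{equation}
When the quotient of the two sides is rational, the \emph{$p$-part} of (\ref{conj}) asserts that this quotient is a $p$-adic unit. We prove it for a family of surfaces in which the genus, the degree of $F$ and the rank of $\mathrm{Pic}(X)$ are all unbounded, $p$ being the prime of bad reduction.

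\subsection{History}
Lichtenbaum and Ramachandran \cite{LR} showed that (\ref{conj}) is equivalent to the Birch--Swinnerton-Dyer formula for the Jacobian of the generic fibre, which settles genus zero. Flach and Siebel \cite{FS} proved the analogous equivalence for the conjecture of Flach and Morin. A proof of the formula for elliptic curves over $\Q$ of analytic rank at most one has been announced in \cite{OAI}, and Keller and Stoll \cite{KS} verified it for a finite list of curves of genus two.

In large genus one has to work prime by prime. The usual methods of Iwasawa theory require either mild reduction at $p$ or an irreducible residual representation; see \cite{JSW,CGLS,FW}. For the Jacobian $J_0(p^n)$ with $p\le7$, both requirements fail: the reduction is purely additive, and every residual representation is reducible.

The closest earlier work is that of Kriz and Li \cite{KL}. They build on Mazur \cite{Ma} and on Bertolini--Darmon--Prasanna \cite{BDP}, and use Eisenstein congruences to show that the $p$-adic logarithms of certain Heegner points are non-zero, allowing $p$ to divide the level. They deduce the $3$-part of the formula, over imaginary quadratic fields, for many elliptic curves with $j=0$, assuming that the Manin constant is prime to $3$.

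\subsection{The conjecture for modular arithmetic surfaces}
Throughout, $(p,d)$ is one of the pairs
\[(2,-7),\qquad(3,-11),\qquad(5,-19),\qquad(7,-19).\]
The field $K=\Q(\sqrt d)$ has class number one and unit group $\{\pm1\}$, and $p=\p\pb$ splits in it. Let $K_\infty$ be its anticyclotomic $\Z_p$-extension.

\begin{definition}
An abelian variety over $\Q$ is \emph{$p$-modular} if it is $\Q$-isogenous to a product of varieties $A_f$, where each $f$ is a newform of weight two on some $\Gamma_0(p^n)$. A smooth, projective, geometrically connected curve over $\Q$ is $p$-modular if its Jacobian is.
\end{definition}

The modular curve $X_H$ is $p$-modular for every open subgroup $H\subset\mathrm{GL}_2(\Z_p)$ that contains the scalars and has determinant $\Z_p^\times$. This covers $X_0(p^n)$, the split and non-split Cartan curves of level $p^n$, and the curves attached to the normalizers of the Cartan subgroups. Quotients of $p$-modular curves are again $p$-modular.

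\begin{theorem}\label{main}
Let $C$ be a $p$-modular curve of genus $g$ with Jacobian $J$. Let $F$ be a number field with $K\subset F\subset K_\infty$, and let $X$ be an arithmetic surface over $\OO_F$ with generic fibre $C_F$.

(i) The group $\mathrm{Br}(X)$ is finite, and $\mathrm{ord}_{s=1}\,\zeta(X,s)=\mathrm{rank}\,\OO_F^\times-\mathrm{rank}\,\mathrm{Pic}(X)$.

(ii) The quotient $\zeta^*(X,1)/\chi(X,1)$ is rational. For odd $p$ it is a $p$-adic unit.

(iii) For all four primes $p$, the two sides of the Birch--Swinnerton-Dyer formula for $J/F$ differ by a rational factor which is a $p$-adic unit. Moreover $\Sha(J/F)$ has order prime to $p$.
\end{theorem}

If $C(F)\neq\emptyset$, then $\mathrm{Br}(X)\cong\Sha(J/F)$, because $F$ is totally imaginary \cite[Theorem 3.1]{T}. This gives the following

\begin{corollary}
For every $n$ and every $F$ as above, the Brauer group of a regular projective model of $X_0(p^n)_F$ is finite of order prime to $p$.
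\end{corollary}

\begin{remark}
(i) Theorem \ref{main} falls short of (\ref{conj}). We do not determine the rational factor at primes other than $p$, and we do not descend the formula from $K$ to $\Q$.

(ii) The contribution of this paper is the special value. Part (i) is included because it is needed to give the formula a meaning, and we claim no novelty for it. Over $K$ it is in substance the criterion of \cite{KL} combined with the theorems of Gross--Zagier and Kolyvagin--Logachev.

(iii) We compute no component group, torsion subgroup or Manin constant, and we make no hypothesis on them. They cancel in the proof.\qed
\end{remark}

\subsection{Plan of the paper}
In \S\ref{bsd} we rewrite the $p$-part of the Birch--Swinnerton-Dyer formula in terms of determinants of $p$-adic logarithms. This is an analogue, in any dimension and for any reduction, of the control formula in \cite{JSW}. In \S\ref{disc} we integrate newforms on the ordinary locus, which for $p\le7$ is a single closed disc. The logarithms and heights of Heegner points are computed in \S\ref{heegner}. The proof of Theorem \ref{main} is assembled in \S\ref{proof}.

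\subsection*{Notations}
We write $[M]$ for the order of a finite group, and $M_{tor}$ and $M^\wedge$ for the torsion subgroup and the $p$-adic completion of an abelian group. We regard $\bar\Q$ as a subfield of $\CC$ and fix an embedding $\iota:\bar\Q\to\bar\Q_p$ that induces $\p$. For $x,y\in\bar\Q_p^\times$, the notation $x\sim y$ means that $x/y$ is a unit. If $\omega$ is an invariant differential on an abelian variety over a $p$-adic field, then $\log_\omega$ is the locally analytic homomorphism with differential $\omega$. A subscript $(p)$ on an $L$-function means that its Euler factors above $p$ are omitted.

\section{The conjecture of Birch--Swinnerton-Dyer--Tate at $p$}\label{bsd}

\subsection{Statement of the conjecture}
Let $A$ be an abelian variety over a number field $F$. Suppose that $\Sha(A/F)$ is finite and that $L(A,s)$ continues to $s=1$. With the notation of \cite[\S3]{LR}, put
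\[b(A/F)=\frac{L^*(A,1)\,[A(F)_{tor}]\,[A^t(F)_{tor}]}{P_A\cdot\Theta_{NT}(A)\cdot[\Sha(A/F)]}.\]
Here $P_A$ is the global volume and $\Theta_{NT}(A)$ is the regulator. The conjecture is that $b(A/F)=1$. The number $b(A/F)$ is unchanged by Weil restriction \cite{Mi}.

For an arithmetic surface $X$ with Jacobian $J$, the group $\mathrm{Br}(X)$ is finite if and only if $\Sha(J/F)$ is finite, by a theorem of Artin and Grothendieck. In that case the computation in \cite[\S7]{LR} gives
\begin{equation}\label{LRformula}
\zeta^*(X,1)/\chi(X,1)=\pm2^e\,b(J/F)^{-1}\qquad\text{for some }e\in\Z.
\end{equation}

\subsection{Galois cohomology}
Put $U=\mathrm{Spec}\,\OO_K[1/p]$.

\begin{lemma}\label{acyclic}
For $v\in\{\p,\pb\}$ and every integer $i$, restriction $H^*(U,\F_p(i))\to H^*(K_v,\F_p(i))$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $C_v(i)$ be the mapping fibre of restriction. Poitou--Tate duality pairs $H^q(C_v(i))$ perfectly with $H^{3-q}(C_{\bar v}(1-i))$, and complex conjugation identifies $C_v(i)$ with $C_{\bar v}(i)$. Restriction is bijective on $H^0$, since $K(\mu_p)/K$ is totally ramified at $v$. Hence $C_v(i)$ has cohomology only in degrees one and two. Its Euler characteristic is zero, the global and the local one both being $-1$.

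So $C_v(i)$ is acyclic exactly when restriction is injective on $H^1$, and this condition is the same for $i$ and $1-i$. It suffices to check it for $v=\p$, first for $i=1$ and then for $(p,i)=(5,3),(7,3),(7,5)$.

Suppose that $i=1$. The group $H^1(U,\mu_p)$ is generated by $-1,\pi,\bar\pi$, where $\p=(\pi)$. We may take $\pi$ to have minimal polynomial $x^2-x+p$ if $p\le5$, and $x^2-3x+7$ if $p=7$. In $K_\p=\Q_p$ the element $\pi$ is a uniformizer and $\bar\pi$ is the unit root. Thus
\[\bar\pi\equiv3\bmod8\quad(p=2),\qquad\bar\pi\equiv1-p\bmod p^2\quad(p=3,5),\qquad\bar\pi\equiv17\bmod49\quad(p=7).\]
For $p=2$ the three generators are therefore independent modulo squares. For odd $p$ we have $\bar\pi^{p-1}\not\equiv1\bmod p^2$, so $\bar\pi$ is not a $p$-th power in $\Q_p$. This gives injectivity.

In the three remaining cases, let $L=K(\mu_p)$. Let $\kappa$ be the Teichm\"uller character and $\varepsilon$ the character of $K$. Then $H^1(U,\F_p(i))$ is the sum of the components for $\kappa^{1-i}$ and $\kappa^{1-i}\varepsilon$ of $H^1(\OO_L[1/p],\mu_p)$. The latter group is an extension of $\mathrm{Pic}(\OO_L[1/p])[p]$ by $\OO_L[1/p]^\times\otimes\F_p$. Both characters are ramified at $p$, so the $p$-units contribute only through the units.

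The character $\kappa^{1-i}\varepsilon$ is odd and different from $\kappa$, so it does not occur in the units. By Stickelberger's theorem, its part of the class group is killed by
\[B_{1,\kappa^{i-1}\varepsilon}\equiv B_{i,\varepsilon}/i\pmod p.\]
For $d=-19$ one has $B_{3,\varepsilon}=66$ and $B_{5,\varepsilon}=-13450$. The first is prime to $35$ and the second is prime to $7$. So this component is zero.

The component for $\kappa^{1-i}$ comes from $\Q(\mu_p)$, which has class number one. It therefore consists of units of $\Q(\mu_p)$. If such a unit is a $p$-th power locally at $p$, then its $p$-th root generates an unramified extension, so it is a global $p$-th power.
\end{proof}

\subsection{The formula in terms of logarithms}
Let $B$ be a principally polarized abelian variety of dimension $g$ over $K$. Assume that
\begin{itemize}
\item $B$ has good reduction outside $p$;
\item every composition factor of $B[p]$ is of the form $\F_p(i)$;
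\item $B(K)$ has rank at least $g$.
\end{itemize}

\begin{proposition}\label{selmer}
The group $B(K)$ has rank $g$, and $\Sha(B/K)$ has no $p$-torsion. For $v\mid p$, the map $B(K)\otimes\Z_p\to B(K_v)^\wedge$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $T=T_pB$. By d\'evissage and passage to the limit, Lemma \ref{acyclic} holds with $T$ in place of $\F_p(i)$. Let $S$ be the compact Selmer group of $B$, and let $\mathrm{Sel}$ be its $p^\infty$-Selmer group. Since $B\cong B^t$, the Cassels--Poitou--Tate sequence reads
\[0\to S\to H^1(U,T)\to\bigoplus_{w\mid p}\frac{H^1(K_w,T)}{B(K_w)^\wedge}\to\mathrm{Sel}^\vee\to H^2(U,T)\to\bigoplus_{w\mid p}H^2(K_w,T).\]
The last map is injective, and $H^1(U,T)\cong H^1(K_v,T)$. Using local duality at $\bar v$, we obtain an exact sequence
\[0\to S\to B(K_v)^\wedge\to\mathrm{Hom}(B(K_{\bar v})^\wedge,\Z_p)\to\mathrm{Sel}^\vee\to0.\]
The second term has rank $g$, the first has rank at least $g$, and the third is torsion-free. So the middle map is zero, and $\mathrm{Sel}\cong(\Q_p/\Z_p)^g$. This forces $\mathrm{Sel}=B(K)\otimes\Q_p/\Z_p$. Hence $\Sha(B/K)$ has no $p$-torsion, and $B(K)\otimes\Z_p=S=B(K_v)^\wedge$.
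\end{proof}

Choose a basis $P_1,\dots,P_g$ of $B(K)\otimes\Q$ and a $K$-basis $\omega_1,\dots,\omega_g$ of $H^0(B,\Omega^1)$. Let $\gamma_1,\dots,\gamma_{2g}$ be a basis of $H_1(B(\CC),\Z)$. Put
\[\Omega=\Bigl|\det\Bigl(\textstyle\int_{\gamma_i}\omega_j,\ \overline{\int_{\gamma_i}\omega_j}\Bigr)\Bigr|,\qquad D_v=\det(\log_{\omega_j}P_i)\in K_v=\Q_p\quad(v\mid p).\]
Assuming that $L(B,s)$ continues to $s=1$, put
\[\rho_B=\frac{L^*_{(p)}(B,1)\,|d|^{g/2}}{\Omega\cdot\det\langle P_i,P_j\rangle_K},\]
where $\langle\ ,\ \rangle_K$ is the N\'eron--Tate pairing relative to $K$.

\begin{proposition}\label{control}
Suppose that $\Sha(B/K)$ is finite and that $\rho_B$ is rational. Then $b(B/K)$ is rational, and
\[b(B/K)\sim\rho_B\,D_\p D_{\pb}.\]
\end{proposition}

\begin{proof}
A change of the $P_i$ with determinant $c\in\Q^\times$ multiplies both $\det\langle P_i,P_j\rangle_K$ and $D_\p D_{\pb}$ by $c^2$. A change of the $\omega_j$ with determinant $a\in K^\times$ multiplies both $\Omega$ and $D_\p D_{\pb}$ by the norm of $a$. So we may suppose that the $P_i$ form a basis of $B(K)$ modulo torsion, and that the $\omega_j$ form an $\OO_K$-basis of the differentials of the N\'eron model $\mathcal N$.

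Let $c_v$ be the Tamagawa number at $v$, and let $L_v(B,T)$ be the polynomial giving the inverse of the Euler factor. Then $P_B=c_\p c_{\pb}\,\Omega\,|d|^{-g/2}$, so that
\begin{equation}\label{brho}
b(B/K)=\frac{\rho_B}{[\Sha(B/K)]}\prod_{v\mid p}\frac{[B(K)_{tor}]}{c_v\,L_v(B,1/p)}.
\end{equation}
This number is rational.

For the measure $|\omega_1\wedge\dots\wedge\omega_g|$, the group $B(K_v)$ has volume $p^{-g}[\mathcal N_v(\F_p)]=c_vL_v(B,1/p)$. The homomorphism $(\log_{\omega_j})_j:B(K_v)\to\Q_p^g$ preserves measure locally, and its kernel is $B(K_v)_{tor}$. By Proposition \ref{selmer}, its image is the $\Z_p$-span of the logarithms of the $P_i$. Therefore
\[|D_v|_p=\frac{c_v\,L_v(B,1/p)}{[B(K_v)_{tor}]}.\]
Proposition \ref{selmer} also gives $[B(K_v)_{tor}]\sim[B(K)_{tor}]$ and $[\Sha(B/K)]\sim1$. Since $|D_v|_p^{-1}\sim D_v$, the result follows from (\ref{brho}).
\end{proof}

\section{Integration on the ordinary disc}\label{disc}

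Let $f=\sum a_mq^m$ be a normalized newform of weight two on $\Gamma_0(p^n)$, and let $\omega_f=f\,dq/q$. As $X_0(p)$ has genus zero, we have $n\ge2$, and hence $a_m=0$ whenever $p\mid m$. Thus the series
\[\Phi_f=\sum_{p\nmid m}\frac{a_m}{m}\,q^m\]
has $p$-integral coefficients.

There is only one supersingular $j$-invariant in characteristic $p$, namely $0$ if $p\le5$ and $1728$ if $p=7$. Accordingly, put
\[t=1/j\quad(p\le5),\qquad t=1/(j-1728)\quad(p=7).\]
The ordinary locus of $X(1)$, with the cusp included, is the closed disc $\mathbb D=\{|t|\le1\}$. The multiplicative subgroup of order $p^n$ defines a rigid analytic section $s:\mathbb D\to X_0(p^n)$ with $s(0)=\infty$. Since $t\in q+q^2\Z[[q]]$, we may view $\Phi_f$ as a power series in $t$, still with $p$-integral coefficients.

\begin{lemma}\label{integral}
The series $\Phi_f$ converges on $\mathbb D$, and $\Phi_f(x)=\log_{\omega_f}(s(x)-\infty)$ for all $x\in\mathbb D(\bar\Q_p)$.
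\end{lemma}

\begin{proof}
Pass to a finite extension of $\Q_p$ over which $J_0(p^n)$ has semi-abelian reduction. The disc $\mathbb D$ is the generic fibre of the formal affine line. So $x\mapsto s(x)-\infty$ extends to a morphism from the formal affine line to the formal completion of the N\'eron model \cite[Theorem 6.2]{BS}. On special fibres this is a map from $\mathbb A^1$ to a semi-abelian variety, which must be constant. Hence $\mathbb D$ is mapped into the kernel of reduction, where $\log_{\omega_f}$ is rigid analytic.

Thus $\log_{\omega_f}(s(x)-\infty)$ is a rigid analytic function on $\mathbb D$. It vanishes at $0$ and has differential $f\,dq/q$, so its Taylor series is $\Phi_f$.
\end{proof}

\begin{proposition}\label{unit}
The value of $\Phi_f$ at the point $j=j(\OO_K)$ of $\mathbb D$ is a unit.
\end{proposition}

\begin{proof}
The residual representation of $f$ is odd and unramified outside $p$. If it were irreducible, some twist of it would come from a cusp form of level one and weight at most $8$, by the level one case of Serre's conjecture \cite{Kh}. There is no such form. So its semisimplification is $\kappa^a\oplus\kappa^{1-a}$ for some $a$, and the reduction of $\Phi_f$ is
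\[\Psi_a=\sum_{p\nmid uv}u^{a-1}v^{-a}q^{uv}\in\F_p[[q]].\]
This series depends only on $a$ modulo $p-1$, and $\Psi_a=\Psi_{1-a}$. We express it as a polynomial in $t$. Put $\theta=q\,d/dq$ and $G_k=\sum_{m\ge1}\sigma_{k-1}(m)q^m$, and work modulo $p$.

For $p\le5$ we have $E_4=1$. Ramanujan's congruence $\tau(m)\equiv m\sigma_1(m)\bmod30$ then gives $t=\Delta=\theta G_2$. This series is $\Psi_1$ if $p=2,3$, and it is $\Psi_2$ if $p=5$.

For $p=5$, put $w=E_6=E_2$. Then $w^2=1+2t$ and $\theta t=tw$, whence $\theta w=t$. So $\Psi_1=\theta^3G_2=\theta^2t=t+3t^2$.

For $p=7$ we have $E_6=1$ and $t=\Delta$. Put $w=E_4=1+2G_4$, so that $w^2=E_8=E_2=1+4G_2$. Then $w^3=1-t$ and $\theta t=tw^2$, whence $\theta w=2t$. So $\Psi_2=\theta G_4=t$. The series $\theta G_2,\dots,\theta^5G_2$ are, in order,
\[tw,\qquad t+t^2,\qquad(t+2t^2)w^2,\qquad(t+4t^3)w,\qquad t+t^2+5t^3+3t^4.\]
The second of these is $\Psi_3$ and the fifth is $\Psi_1$.

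It remains to evaluate. In each row below, the listed series exhaust the possible $\Psi_a$.
\[\begin{array}{c|c|c|l|c}
p&j(\OO_K)&t\bmod p&\Psi_1,\Psi_2,\dots&\text{values}\\\hline
2&-15^3&1&t&1\\
3&-32^3&1&t&1\\
5&-96^3&4&t+3t^2,\quad t&2,\ 4\\
7&-96^3&4&t+t^2+5t^3+3t^4,\quad t,\quad t+t^2&2,\ 4,\ 6
\end{array}\]
None of the values is zero.
\end{proof}

\section{Comparison of logarithms and heights}\label{heegner}

\subsection{The Heegner points}
Write $K\otimes\Q_p=\Q_pe_1\oplus\Q_pe_2$, where $e_1$ and $e_2$ are the idempotents for $\p$ and $\pb$. For $\beta\in\Q_p/\Z_p$, let $\Lambda_\beta\subset K$ be the lattice which equals $\OO_K$ away from $p$ and equals $\Z_pe_1+\Z_p(e_2+\beta e_1)$ at $p$. Put
\[x_\beta=\bigl(\CC/\Lambda_\beta,\ \langle p^{-n}e_1\rangle\bigr)\in X_0(p^n),\qquad y_\beta=x_\beta-\infty\in J_0(p^n).\]
Thus $x_0$ is the classical Heegner point, which is defined over $K$.

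If $\beta$ has order $p^m$, then $x_\beta$ is defined over the ring class field of conductor $p^m$. The theory of complex multiplication identifies the Galois group of that field over $K$ with $(\Z/p^m)^\times$, in such a way that $b$ sends $x_\beta$ to $x_{b\beta}$. The characters of finite order of $\mathrm{Gal}(K_\infty/K)$ then correspond to the even Dirichlet characters whose order and conductor are powers of $p$.

For such a character $\psi$, of conductor $p^m$ with $m=m(\psi)\ge0$, put
\[P_\psi=\sum_{b\in(\Z/p^m)^\times}\bar\psi(b)\,y_{b/p^m}\ \in\ J_0(p^n)(\bar\Q)\otimes\bar\Q.\]
The Galois group acts on $P_\psi$ through $\psi$. Let $P_{f,\psi}$ be the $f$-isotypic component of $P_\psi$.

\subsection{Logarithms}
The use of Serre--Tate expansions in the next proof goes back to Katz; compare \cite{CH}.

\begin{proposition}\label{logs}
We have $\log_{\omega_f}(P_{f,\psi})\cdot\log_{\omega_f}(P_{f,\bar\psi})\sim p^{m}$. In particular $P_{f,\psi}\neq0$.
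\end{proposition}

\begin{proof}
Under $\iota$, the curve $E_\beta=\CC/\Lambda_\beta$ has ordinary reduction, and the connected part of its $p$-divisible group corresponds to the line of $e_1$. So $x_\beta$ lies on $s(\mathbb D)$.

The identity of $K$ gives a quasi-isogeny from $E_0$ to $E_\beta$. It is an isomorphism on the connected parts, on the \'etale parts, and on the Tate modules prime to $p$. It therefore identifies the two special fibres over $\bar\F_p$. The curve $E_0$ is the canonical lift. The group $E_\beta[p^\infty]$ is the push-out of $0\to\Z_p\to\Q_p\to\Q_p/\Z_p\to0$ along $1\mapsto-\beta e_1$. Consequently the Serre--Tate parameter of $E_\beta$ is $z(\beta)$, for some isomorphism $z:\Q_p/\Z_p\to\mu_{p^\infty}$.

On this residue disc, $\Phi_f$ is an integral power series in the Serre--Tate parameter minus one. Such a series is the Amice transform of a measure $\mu$ on $\Z_p$ with integral values. By Lemma \ref{integral},
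\[\log_{\omega_f}(y_\beta)=\int_{\Z_p}z(\beta)^a\,d\mu(a).\]
Proposition \ref{unit} says that $\mu(\Z_p)$ is a unit. This settles the case $m=0$.

The points $x_\beta$ with $p\beta=0$ are the quotients of $x'=(\CC/\pb,\langle p^{-n}e_1\rangle)$ by the subgroups of order $p$ that meet the level structure trivially. So $\sum_{p\beta=0}y_\beta=U_p(x'-\infty)$. As $a_p=0$, we get
\[p\,\mu(p\Z_p)=\sum_{p\beta=0}\log_{\omega_f}(y_\beta)=0.\]
Hence $\mu(\Z_p^\times)$ is a unit. For $m>0$ the character $\psi$ is primitive modulo $p^m$, so
\[\log_{\omega_f}(P_{f,\psi})=\log_{\omega_f}(P_\psi)=\mathfrak g(\bar\psi)\int_{\Z_p^\times}\psi\,d\mu,\qquad\mathfrak g(\bar\psi)=\sum_b\bar\psi(b)\,z(b/p^m).\]
Since $\psi$ has $p$-power order, the integral is congruent to $\mu(\Z_p^\times)$ modulo the maximal ideal, and so it is a unit. Finally, $\mathfrak g(\psi)\mathfrak g(\bar\psi)=p^m$.
\end{proof}

\subsection{Heights}
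Let $L(f,\psi,s)$ be the $L$-function of $f$ over $K$ twisted by $\psi$. Its sign is $-1$, because $p$ splits in $K$. Put $\|\omega_f\|^2=i\int_{X_0(p^n)(\CC)}\omega_f\wedge\bar\omega_f$. We extend $\langle\ ,\ \rangle_K$ bilinearly to $J_0(p^n)(\bar\Q)\otimes\CC$.

\begin{proposition}\label{heights}
We have
\[L'_{(p)}(f,\psi,1)=\frac{\|\omega_f\|^2\,\langle P_{f,\psi},P_{f,\bar\psi}\rangle_K}{p^m\,|d|^{1/2}}.\]
\end{proposition}

\begin{proof}
For $\psi=1$ the Euler factors above $p$ are trivial, and the identity is the formula of Gross and Zagier \cite[Theorem I.6.3]{GZ}, with $h=u=1$.

For general $\psi$ we use the formula of Yuan, Zhang and Zhang \cite[Theorem 1.2]{YZZ}. We need only its dependence on $\psi$ and on the test vector. Let $\pi=\otimes\pi_\ell$ be the representation of $\mathrm{GL}_2(\mathbb A_f)$ attached to $f$, realized on modular parametrizations. Let $\phi=\otimes\phi_\ell$ be a vector in it. Let $Q_\psi$ be the projection to the $\psi$-eigenspace of the value of $\phi$ at the CM point. The formula states that
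\[\langle Q_\psi,Q_{\bar\psi}\rangle_K=c\,L'(f,\psi,1)\prod_\ell\alpha_\ell,\qquad
\alpha_\ell=\frac{c_\ell}{L_\ell(f,\psi,1)}\int_{K_\ell^\times/\Q_\ell^\times}(\pi_\ell(u)\phi_\ell,\phi_\ell)\,\psi_\ell(u)\,du.\]
Here $L_\ell$ is the Euler factor, $(\ ,\ )$ is an invariant bilinear form, and the constants $c,c_\ell$ do not depend on $\psi$ or $\phi$.

Let $\beta=p^{-m}$, and use the basis $e_1,e_2$ at $p$, so that the torus is diagonal there. The point $y_\beta$ corresponds to the translate $\phi$ of the new vector by $\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)\in\mathrm{GL}_2(\Q_p)$. For this vector $Q_\psi=P_{f,\psi}/\varphi(p^m)$, where $\varphi$ is Euler's function.

For $\ell\nmid pd$ all the data are unramified and $\alpha_\ell=1$. For $\ell=|d|$, the Frobenius of the prime $(\sqrt d)$ is $-1\in(\Z/p^m)^\times$. As $\psi$ is even, $\psi_\ell$ is trivial, and so $\alpha_\ell$ does not depend on $\psi$.

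Since $L(s,\pi_p)=1$, the new vector in the Kirillov model of $\pi_p$ is the characteristic function of $\Z_p^\times$. So $\phi_p(a)=\mathbf e(\beta a)1_{\Z_p^\times}(a)$, where $\mathbf e$ is an additive character with kernel $\Z_p$. The invariant form is $\int\phi(a)\phi'(-a)\,d^\times a$. If $\Z_p^\times$ has volume one, the integral in $\alpha_p$ equals
\[\Bigl|\int_{\Z_p^\times}\mathbf e(\beta a)\psi(a)\,d^\times a\Bigr|^2=\frac{p^m}{\varphi(p^m)^2}.\]
It follows that $\langle P_{f,\psi},P_{f,\bar\psi}\rangle_K=c'\,p^mL'_{(p)}(f,\psi,1)$, with $c'$ independent of $\psi$. The case $\psi=1$ determines $c'$.
\end{proof}

\section{The proof of the main theorem}\label{proof}

Fix $F$ with $K\subset F\subset K_\infty$. Put $G=\mathrm{Gal}(F/K)$ and $k=[F:K]$.

\subsection{Preliminary steps}

\begin{proposition}\label{finite}
Let $A$ be a $p$-modular abelian variety of dimension $g$. Then $\Sha(A/F)$ is finite, and both the rank of $A(F)$ and the order of $L(A/F,s)$ at $s=1$ are equal to $gk$. If $A=A_f$, then the points $P_{f',\psi}$ form a basis of $A(F)\otimes\bar\Q$, where $f'$ runs over the conjugates of $f$ and $\psi$ runs over the characters of $G$.
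\end{proposition}

\begin{proof}
We may suppose that $A=A_f$. By Proposition \ref{logs}, each $P_{f',\psi}$ is non-zero. Its height is therefore positive, and Proposition \ref{heights} shows that $L(f',\psi,s)$ has a simple zero at $s=1$. Up to Euler factors above $p$, the function $L(A/F,s)$ is the product of these $gk$ functions.

We now apply Nekov\'a\v r's form \cite[Theorem 3.2]{N} of the theorem of Kolyvagin and Logachev. It concerns a CM point whose $\psi$-component in $A$ is not torsion, and it assumes that $A$ does not acquire complex multiplication over an imaginary quadratic subfield of the field cut out by $\psi$. Its conclusion is that the $\psi$-part of the Mordell--Weil group has rank one over the coefficient ring, and that the $\psi$-part of $\Sha$ is finite. The conductor of the CM point is unrestricted.

The assumption holds here. The imaginary quadratic subfields of $K_\infty$ are $K$ and, if $p=2$, the field $\Q(\sqrt{-14})$. They are ramified at $|d|$, whereas a field of complex multiplication for $f$ is unramified outside $p$. Taking all $\psi$ together proves the proposition.
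\end{proof}

\subsection{The determinants}
Let $A$ be a $p$-modular abelian variety of dimension $g$, with a polarization. The polarization gives a height pairing $\langle\ ,\ \rangle_F=k\langle\ ,\ \rangle_K$ on $A(F)$. It also gives a hermitian form $(\ ,\ )$ on $H^0(A_\CC,\Omega^1)$, dual to the Riemann form. We normalize this form so that on a Jacobian it is $i\int\omega\wedge\bar\omega'$.

Choose $\Q$-bases $(\omega_j)$ of $H^0(A,\Omega^1)$ and $(P_a)$ of $A(F)\otimes\Q$. Put
\[\rho(A)=\frac{L^*_{(p)}(A/F,1)\,|d|^{gk/2}}{\det(\omega_i,\omega_j)^k\cdot\det\langle P_a,P_b\rangle_F},\qquad
D(A)=\det\bigl(\log_{\omega_j}(\iota\tau P_a)\bigr).\]
In the last determinant the rows are indexed by $a$, and the columns by the pairs $(j,\tau)$ with $\tau\in G$.

\begin{proposition}\label{det}
The number $\rho(A)$ is rational, and $\rho(A)\,D(A)^2\sim1$.
\end{proposition}

\begin{proof}
A change of either basis multiplies $D(A)^2$ and $\rho(A)^{-1}$ by the same even power of its determinant. So we may also use bases with algebraic coefficients (real ones for the differentials), provided that the squares of the transition determinants are rational. This is the case for any basis that is permuted by $\mathrm{Gal}(\bar\Q/\Q)$ acting on the coefficients.

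Suppose first that $A=A_f\subset J_0(p^n)$, with the induced polarization. We use the bases $(\omega_{f'})$ and $(P_{f',\psi})$, both of which are permuted in this way. The first is orthogonal. In the second, $P_{f',\psi}$ pairs non-trivially only with $P_{f',\bar\psi}$. Proposition \ref{heights} therefore gives
\[\rho(A)=\pm\prod_{f',\psi}\frac1{k\,p^{m(\psi)}},\]
which is rational. Next, $\log_{\omega_{f''}}(\tau P_{f',\psi})$ is zero for $f''\ne f'$, and it equals $\psi(\tau)\log_{\omega_{f'}}(P_{f',\psi})$ for $f''=f'$. As $\det(\psi(\tau))^2=\pm k^k$, we find
\[D(A)^2=\pm\prod_{f',\psi}k\,\bigl(\log_{\omega_{f'}}P_{f',\psi}\bigr)^2.\]
By Proposition \ref{logs}, the product $\rho(A)D(A)^2$ is a unit.

The assertion passes to products with the product polarization. It also passes along isogenies, if the polarization is pulled back. So it holds for at least one polarization $\lambda$ of any $p$-modular $A$. In particular $D(A)\ne0$, so the logarithms give an isomorphism of $\mathrm{End}(A)$-modules
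\[A(F)\otimes\bar\Q_p\cong(\mathrm{Lie}\,A\otimes\bar\Q_p)^k.\]
Any other polarization is $\lambda\circ e$ with $e\in\mathrm{End}(A)\otimes\Q$. Passing to it multiplies $\det\langle P_a,P_b\rangle_F$ by $\det(e\mid A(F)\otimes\Q)$, and divides $\det(\omega_i,\omega_j)^k$ by $\det(e\mid\mathrm{Lie}\,A)^k$. By the isomorphism above these two factors are equal. Hence $\rho(A)$ does not depend on the polarization.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}

\begin{proof}
By Proposition \ref{finite}, the group $\Sha(J/F)$ is finite, and hence so is $\mathrm{Br}(X)$. Let $n_v$ be the number of irreducible components of the fibre $X_v$. By \cite[\S7]{LR}, we have
\[\zeta(X,s)=\zeta_F(s)\,\zeta_F(s-1)\,Q_2(s)/L(J/F,s),\]
where $Q_2$ has a pole of order $\sum_v(n_v-1)$ at $s=1$. We also have
\[\mathrm{rank}\,\mathrm{Pic}(X)=1+\mathrm{rank}\,J(F)+\sum_v(n_v-1).\]
So (i) follows from Proposition \ref{finite}.

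Let $B=\mathrm{Res}_{F/K}J_F$, with its principal polarization. It has dimension $gk$, and $B(K)=J(F)$ has rank $gk$. The extension $F/K$ is a $p$-extension unramified outside $p$. So $B$ has good reduction outside $p$, and every composition factor of $B[p]$ occurs in $J[p]$. These factors are of the form $\F_p(i)$, by the first paragraph of the proof of Proposition \ref{unit}. Thus \S\ref{bsd} applies to $B$. In particular $\Sha(J/F)=\Sha(B/K)$ has order prime to $p$.

We compare the determinants for $B$ with those for $J$. The $L$-functions and the height pairings of $B/K$ and $J/F$ agree. Since $F$ is Galois over $\Q$, we have $F=K\cdot(F\cap\mathbb R)$. Choose a $\Q$-basis $u_1,\dots,u_k$ of $F\cap\mathbb R$, and put $\delta=\det(\tau u_l)_{\tau\in G,\,l}$. Then $\delta^2\in K$ and $\bar\delta=\pm\delta$, so $\delta\bar\delta$ is rational.

Over $\bar\Q$ we have $B=\prod_{\tau\in G}J$, and $P\in J(F)$ corresponds to $(\tau P)_\tau$. The forms $\sum_\tau\tau(u_l)\,\mathrm{pr}_\tau^*\omega_j$ make up a $K$-basis of $H^0(B,\Omega^1)$. For this basis, the Riemann bilinear relations and the definition of $D_\p$ give
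\[\Omega=(\delta\bar\delta)^g\det(\omega_i,\omega_j)^k,\qquad D_\p=\pm\,\iota(\delta)^g\,D(J).\]
To compute $D_{\pb}$, replace $\iota$ by its composite with complex conjugation. Complex conjugation normalizes $G$ and acts on $J(F)\otimes\Q$ with determinant $\pm1$. Hence $D_{\pb}=\pm\,\iota(\bar\delta)^gD(J)$.

Therefore $\rho_B=(\delta\bar\delta)^{-g}\rho(J)$ is rational, and
\[\rho_B\,D_\p D_{\pb}=\pm\rho(J)\,D(J)^2\sim1\]
by Proposition \ref{det}. Proposition \ref{control} now shows that $b(J/F)=b(B/K)$ is a rational number and a $p$-adic unit. This proves (iii), and (ii) follows from (\ref{LRformula}).
\end{proof}

\end{document}
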